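# Cyclotomic Miura opers with arbitrary monodromy, and the spectrum of the cyclotomic Gaudin algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacroix and Vicedo identified the cyclotomic Miura opers over a given cyclotomic oper with a fixed locus in the flag variety. They assumed a rational dominant coweight at the origin and trivial monodromy on a cover. We describe this fibre for every cyclotomic oper, and we determine the residue of each Miura oper from its Bruhat cell. Without their assumptions at the origin, flag varieties are replaced by Springer fibres of a nilpotent element $e$. We then show that the same element $e$ cuts out the spectrum of the cyclotomic Gaudin algebra. This settles their conjecture on that spectrum: it holds exactly when two fixed-point subalgebras have the same dimension, and it already fails for $\mathfrak{sl}_3$.

## 1. Introduction

### 1.1. Setting

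Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be a complex semisimple Lie algebra, with Borel subalgebras $\mathfrak b,\mathfrak b_-$, Weyl group $W$ and principal triple $\{p_{-1},2\rho,p_1\}$. Let $G\supset N,N_-,B_-$ be the adjoint group and its usual subgroups. Let $\mathcal B=G/B_-$ be the variety of Borel subalgebras. We write the adjoint action as $gy$.

Let $\nu$ be a diagram automorphism with $\nu^T=1$. Put $\omega=\exp(2\pi i/T)$ and $\Gamma=\langle\omega\rangle$. Other primitive roots reduce to this one by changing the generator of $\Gamma$. A function is *equivariant* if $f(\omega t)=\nu f(t)$, and a superscript $\Gamma$ denotes equivariant functions. Put $D=t\partial_t$.

After the gauge transformation $t^\rho$, a *cyclotomic oper* $\tau$ in the sense of [LV] is a class of operators
$$\nabla=D+p_{-1}+v(t),\qquad v\in\mathfrak b(\mathbb C(t))^\Gamma,$$
modulo the free action of $N(\mathbb C(t))^\Gamma$. A representative with $v$ valued in $\mathfrak h$ is a *cyclotomic Miura oper*. Let $\mathrm{MOp}_\tau$ be the set of these. If such a $v$ is regular at $0$, we call $-v(0)$ the *exponent*. In the notation of [LV] it is $\check\lambda_0+\check\rho$.

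A *reproduction* is a gauge transformation between two cyclotomic Miura opers that lies in the group generated by the root subgroups of one $\nu$-orbit of simple roots.

The oper $\tau$ is *regular singular at* $0$ if some representative has $v$ regular there. Then $p_{-1}+v(0)$ is $N^\nu$-conjugate to $p_{-1}-\xi$ for some $\xi\in\mathfrak h^\nu$, and the orbit $W^\nu\xi$ is the *residue* of $\tau$ [LV, §§3–4]. Order $\mathbb C=\mathbb R^2$ lexicographically and choose $\xi$ dominant. Let $P_\xi$ be the parabolic subgroup defined by the roots with $\alpha(\xi)\ge0$, and put
$$\vartheta=\omega^{-\xi}\nu,\qquad \mathfrak k=\mathfrak g^\vartheta .$$

### 1.2. Miura opers

For $T=1$ and trivial monodromy, $\mathrm{MOp}_\tau\cong\mathcal B$ by Mukhin–Varchenko [MV] and Frenkel [F1]. Still for $T=1$, Springer fibres occur for nilpotent opers on the disc [FG] and for opers equivalent to a constant connection [BSZ]. Varchenko and Young [VaY] treated cyclotomic populations in type A with $T=2$.

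The best general result I know is the main theorem of Lacroix and Vicedo [LV, Theorem 6.5 and §6.2]. They assume that $\tau$ has a Miura representative with simple poles, with $\check\lambda_0$ rational and dominant, and with no monodromy on a cover branched at $0$ and $\infty$. They conclude that $\mathrm{MOp}_\tau\cong\mathcal B^\vartheta$. They expect, without proof, that the cells of $\mathcal B^\vartheta$ correspond to the exponents.

For any $\tau$, the space $\mathfrak g(\mathbb C(t))^\Gamma$ with the operator $\operatorname{ad}\nabla$ is a differential module over $\mathbb C(t^T)$. Its solution space $\mathcal S$ is a Lie algebra isomorphic to $\mathfrak g$. Let $\mathcal G\subset\operatorname{Aut}\mathcal S$ be its differential Galois group.

**Theorem A.** *Let $\tau$ be any cyclotomic oper.*

1. *$\mathrm{MOp}_\tau$ is canonically identified with the projective variety of $\mathcal G$-stable Borel subalgebras of $\mathcal S$. Any two of its points are joined by at most $\dim\mathfrak n^\nu$ reproductions.*

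2. *Suppose $\tau$ is regular singular at $0$, with arbitrary complex $\xi$. There are a nilpotent $e\in\mathfrak k$ and an identification $\mathcal S\cong\mathfrak g$ under which the local monodromy at $t^T=0$ is generated by $\vartheta\exp(2\pi ie/T)$. Hence*
$$\mathrm{MOp}_\tau\subset\mathcal B_e^\vartheta:=\{\mathfrak b'\in\mathcal B:\vartheta\mathfrak b'=\mathfrak b',\ e\in\mathfrak b'\}.$$
*Every point of $\mathrm{MOp}_\tau$ has an exponent in $W^\nu\xi$. The exponent is $w\xi$ exactly when the point lies in $P_\xi w^{-1}B_-/B_-$.*

3. *Suppose all singularities are regular and those in $\mathbb C^\times$ have trivial monodromy. Then $\mathrm{MOp}_\tau=\mathcal B_e^\vartheta$. This is a disjoint union of $|W^\nu|/|W_{\mathfrak k}|$ copies of the Springer fibre of $e$ in $\mathfrak k$. In particular it is nonempty.*

Under the hypotheses of [LV] we have $e=0$, and part 3 recovers their theorem. Part 2 proves their expected description of the cells, with $w$ replaced by $w^{-1}$. The inverse is necessary (Remark 1).

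### 1.3. The Gaudin algebra

Now let $\mathfrak g$ be the Langlands dual of a simple Lie algebra $\mathfrak s=\mathfrak s_-\oplus\mathfrak t\oplus\mathfrak s_+$, so that $\mathfrak t^*=\mathfrak h$. Let $\sigma$ be an automorphism preserving this decomposition, with $\sigma^T=1$ and diagram part $\nu$. Put
$$\mathfrak l=\mathfrak s^\sigma,\qquad c=\dim\mathfrak s_+^\sigma,\qquad \lambda_0(a)=\sum_{r=1}^{T-1}\frac{\operatorname{tr}_{\mathfrak s_+}(\sigma^{-r}\operatorname{ad}a)}{1-\omega^r},\qquad \xi=\lambda_0+\rho .$$
Fix $m\ge1$ points $z_i\in\mathbb C^\times$ with disjoint $\Gamma$-orbits. Let $\mathscr Z\subset U(\mathfrak s)^{\otimes m}$ be the cyclotomic Gaudin algebra of Vicedo and Young [VY1]. Let $\mathrm{Op}_{\mathbf z}$ be the space of cyclotomic opers with residue $W^\nu\xi$ at $0$, at most regular singularities at $0,\infty,\Gamma z_i$, and no other singularities.

For dominant $\lambda_0$, Conjecture 7.2 of [LV] asserts that $\operatorname{Spec}\mathscr Z$ is the set of opers in $\mathrm{Op}_{\mathbf z}$ with monodromy $\exp(2\pi i\lambda_0)$ at $0$. For $T=1$ this is a theorem of Frenkel [F2]. Classical analogues of $\mathscr Z$ are studied in [PY]. I know of no earlier resolution of the conjecture.

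When $\xi$ is strictly dominant, the construction of $e$ gives a polynomial map $e:\mathrm{Op}_{\mathbf z}\to\mathfrak n_{\mathfrak k}:=\mathfrak k\cap\mathfrak n$ (see §5).

**Theorem B.**

1. *For every $\sigma$, $\operatorname{Spec}\mathscr Z$ is a closed irreducible subvariety of $\mathrm{Op}_{\mathbf z}\cong\mathbb A^{m\dim\mathfrak b}$, of codimension at most $c$.*

2. *Suppose $\xi$ is strictly dominant, as it is when $\lambda_0$ is dominant. Then the simple coroots of $\mathfrak l$ are positive multiples of simple roots of $\mathfrak k$. Let $\mathfrak u$ be the nilradical of the standard parabolic subalgebra of $\mathfrak k$ whose Levi factor has these simple roots. Then*
$$\operatorname{Spec}\mathscr Z=\{\tau\in\mathrm{Op}_{\mathbf z}: e(\tau)\in\mathfrak u\},$$
*and $\mathscr Z$ is a polynomial algebra in $m\dim\mathfrak b-c$ variables.*

3. *Conjecture 7.2 of [LV] holds if and only if $\dim\mathfrak g^\vartheta=\dim\mathfrak s^\sigma$. It holds for all diagram automorphisms. It fails for $\mathfrak{sl}_3$ with $T=6$ and $\sigma(E_i)=\omega E_i$.*

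When $\xi$ is singular, a case outside the conjecture, only part 1 is proved here.

## 2. Proof of Theorem A

For $\mathfrak b'=g\mathfrak b_-$ and $y\in\mathfrak b'$, let $\mathrm{pr}_{\mathfrak b'}(y)$ be the $\mathfrak h$-component of $g^{-1}y$. It does not depend on $g$. The first lemma is the equivariant form of an argument in [F1].

**Lemma 1.** *Let $F=\mathbb C(t)$ or $\mathbb C((t))$, and let $\nabla=D+A$ with $A\in p_{-1}+\mathfrak b(F)^\Gamma$. The map $g\nabla g^{-1}\mapsto\mathfrak b'=g^{-1}\mathfrak b_-$ is a bijection from the cyclotomic Miura opers in the class of $\nabla$ to the equivariant $\operatorname{ad}\nabla$-stable points of $\mathcal B(F)$. If $A$ is regular at $0$, then so is $g$, and the exponent is $-\mathrm{pr}_{\mathfrak b'(0)}A(0)$.*

*Proof.* By the Bruhat decomposition, any point of $\mathcal B(F)$ is $g^{-1}w\mathfrak b_-$ with $g\in N(F)$. It is stable exactly when $g\nabla g^{-1}-D\in w\mathfrak b_-$. This element has a nonzero component in every negative simple root space. So stability means that $w=1$ and $g\nabla g^{-1}$ is Miura. Then $g$ is unique, so it is equivariant exactly when the point is.

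Let $A$ be regular at $0$. The value $\mathfrak b'(0)$ exists because $\mathcal B$ is projective. It is normalized by $A(0)$, so it contains $A(0)\in p_{-1}+\mathfrak b$. The same argument puts it in the big cell. Thus $g$ is regular at $0$, and the formula for the exponent follows. ∎

**Part 1.** By Galois descent, equivariant stable subspaces of $\mathfrak g(\mathbb C(t))$ correspond to differential submodules of $\mathfrak g(\mathbb C(t))^\Gamma$. These correspond to $\mathcal G$-stable subspaces of $\mathcal S$ [PS, Ch. 2]. Being a Borel subalgebra is unaffected by extension of scalars. So Lemma 1 gives the first claim.

Two equivariant points of $\mathcal B(\mathbb C(t))$ have relative position $w\in W^\nu$. Write $w=s_{I_1}\cdots s_{I_k}$ as a reduced word in $W^\nu$. Here $s_I$ is the longest element attached to the orbit $I$ of simple roots, and $k\le\dim\mathfrak n^\nu$. Lengths in $W$ add along this word [St]. Hence there is a unique chain of Borel subalgebras joining the two points with successive relative positions $s_{I_j}$.

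By uniqueness the chain is equivariant. If its ends are stable, uniqueness also shows that it is preserved by parallel transport. So it consists of cyclotomic Miura opers. Consecutive ones differ by an element of $N\cap B_-s_{I_j}B_-$, which is a reproduction.

**Part 2.** We construct an equivariant Levelt normal form of $\nabla=D+A$. Let $\mathfrak g_a$ be the $a$-eigenspace of $\operatorname{ad}\xi$, with projection $\pi_a$, and put $e_0=\pi_0p_{-1}$.

The operator $\operatorname{ad}(-\xi+e_0)$ is invertible on $\bigoplus_{a<0}\mathfrak g_a$. So a unique element of the corresponding unipotent group carries $p_{-1}-\xi$ to $-\xi+e_0$, and it is $\nu$-fixed. Thus $h_0A(0)=-\xi+e_0$ for some $h_0\in N_-^\nu N^\nu$.

A further gauge transformation $\exp(yt^n)$ changes the coefficient of $t^n$ by $-(n-\operatorname{ad}\xi+\operatorname{ad}e_0)y$. For $n=1,2,\dots$ in turn, a unique $y\in\ker\pi_n$ moves that coefficient into $\mathfrak g_n$. We obtain an equivariant $h\in G[[t]]$ with $h(0)=h_0$ and
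$$h\nabla h^{-1}=D-\xi+\sum_{n\ge0}e_nt^n=t^\xi(D+e)t^{-\xi},\qquad e=\sum_n e_n. \tag{1}$$
Here $e_n\in\mathfrak g_n$ and $\nu e_n=\omega^ne_n$, so $e$ is a nilpotent element of $\mathfrak k$. The series $h$ converges, because it solves a linear equation with a regular singularity.

Identify $x\in\mathfrak g$ with the solution $y_x=h^{-1}t^\xi t^{-e}x$. Then
$$\nu\, y_x(\omega^{-1}t)=y_{\vartheta\exp(2\pi ie/T)x}(t),$$
which gives the local monodromy. Its semisimple part is $\vartheta$, so its fixed locus in $\mathcal B$ is $\mathcal B_e^\vartheta$.

Let $\mathfrak b'\in\mathcal B^\vartheta_e$. The corresponding family of Borel subalgebras is $h^{-1}t^\xi\mathfrak b'$. Since $\vartheta^T=\exp(-2\pi i\xi)$, the space $\mathfrak b'$ splits according to the eigenvalues of $\operatorname{ad}\xi$ modulo $\mathbb Z$. Hence $\lim_{t\to0}t^\xi\mathfrak b'$ is the associated graded of $\mathfrak b'$ for the filtration by the spaces $\bigoplus_{a'\ge a}\mathfrak g_{a'}$.

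Write $\mathfrak b'=pw^{-1}\mathfrak b_-$ with $p\in P_\xi$ and $w\in W$. The limit is then $p_0w^{-1}\mathfrak b_-$, where $p_0$ is the Levi component of $p$. Since $p_0$ fixes $\xi$, Lemma 1 gives the exponent
$$-\mathrm{pr}_{p_0w^{-1}\mathfrak b_-}(-\xi+e_0)=w\xi .$$
It lies in $\mathfrak h^\nu\cap W\xi=W^\nu\xi$. Distinct $P_\xi$-orbits give distinct values of $w\xi$, which proves part 2.

**Part 3.** The monodromy group over the $t^T$-line is generated by $\vartheta\exp(2\pi ie/T)$. By Schlesinger's theorem [PS, Ch. 5] it is Zariski dense in $\mathcal G$. Hence $\mathrm{MOp}_\tau=\mathcal B^\vartheta_e$.

The remaining argument is standard (compare [St]). Let $K=(G^\vartheta)^\circ$, a reductive group. Since $\vartheta$ is semisimple, $\mathcal B^\vartheta$ is smooth, with tangent space $(\mathfrak g/\mathfrak b')^\vartheta=\mathfrak k/(\mathfrak k\cap\mathfrak b')$. So every $K$-orbit is open, hence closed. Stabilizers are solvable and parabolic, so each orbit is a copy of the flag variety of $K$. In each copy, the condition $e\in\mathfrak b'$ cuts out the Springer fibre.

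Finally, $\mathfrak h^\nu$ is a Cartan subalgebra of $\mathfrak k$ containing $\rho$. It lies in exactly $|W^\nu|$ members of $\mathcal B^\vartheta$, and in exactly $|W_{\mathfrak k}|$ members of each orbit. This counts the orbits. ∎

**Remark 1.** Suppose $\nabla$ is Miura with real strictly dominant exponent $\xi$. The construction of (1) then stays inside $\mathfrak b_-$, with $h_0\in N_-$. So $e=0$ and $t^{-\xi}h^{-1}t^\xi\to1$. Our identification is therefore $g\nabla g^{-1}\mapsto\lim_{t\to0}t^{-\xi}g^{-1}B_-$, which is the map of [LV].

For the inverse in part 2, take $\mathfrak{sl}_3$ with $\nu=1$, $T=2$, $\alpha_1(\xi)=2$ and $\alpha_2(\xi)=1$. The cell $N^\vartheta wB_-/B_-$ is a point for $w=s_1s_2$ and a line for $w=s_2s_1$. So $w$ and $w^{-1}$ cannot be interchanged.

## 3. The action of the centre

### 3.1. Quoted results

Let $V$ be the vacuum vertex algebra of $\mathfrak s$, and let $\mathfrak z$ be its centre at the critical level $-h^\vee$. Choose a basis $a_k$ of $\mathfrak a=\ker\operatorname{ad}p_1\subset\mathfrak g$ consisting of $\nu$-eigenvectors, with $[\rho,a_k]=(d_k-1)a_k$.

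**(Q1) The Feigin–Frenkel theorem** ([FF]; [F3, §§9–12]). The algebra $\mathfrak z$ is the algebra of differential polynomials in the coefficients $S_k$ of the canonical oper $\partial_t+p_{-1}+\sum S_ka_k$. The vector $S_k$ has conformal weight $d_k$, and the symbols $P_k$ of the $S_k$ are basic invariants of $\mathfrak s$. This identification has the following properties.

- It is compatible with automorphisms.
- It turns the Wakimoto homomorphism into the Miura map $\lambda\mapsto[\partial_t+p_{-1}-\lambda]$.
- It turns the Poisson structure obtained by deforming the level into a nonzero multiple of the Drinfeld–Sokolov structure.

**(Q2) Modules at the origin** [VY2]. Let $\widehat{\mathfrak s}^\sigma$ be the central extension of $\mathfrak s((t))^\Gamma$, where $\Gamma$ acts through $\sigma$, by the cocycle $T^{-1}\operatorname{res}(df,g)$. A smooth module of any level carries fields $Y(A,u)$ for $A\in V$. These are $\Gamma$-equivariant and intertwine translation with $\partial_u$.

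Write $a^{(j)}$ for the component of $a\in\mathfrak s$ in the $\omega^j$-eigenspace $\mathfrak s^{(j)}$ of $\sigma$. Put $a(u)=T\sum_j(a^{(j)}t^j)u^{-j-1}$. The vacuum gives the identity field, and
$$Y(a_{-n-1}A,u)=\frac1{n!}:\!\partial_u^na(u)\,Y(A,u)\!:+\sum_{r=1}^{T-1}\sum_{j\ge0}c_{r,n,j}\,u^{-n-j-1}\,Y((\sigma^ra)_jA,u) \tag{2}$$
for universal constants $c_{r,n,j}$. This is the relation in cyclotomic coinvariants given by the function $\sum_r\sigma^ra/(\omega^{-r}t-u)^{n+1}$.

The operators $T^{-1}\operatorname{res}f(u)Y(A,u)\,du$ represent the $\Gamma$-invariant part of the Lie algebra of modes, whose bracket is
$$[A\otimes f,B\otimes g]=\sum_{n\ge0}A_{(n)}B\otimes g\,\partial_u^nf/n!. \tag{3}$$
At the critical level, (3) shows that the fields of $\mathfrak z$ commute with $\widehat{\mathfrak s}^\sigma$. Then (2) shows that $Y$ is multiplicative on $\mathfrak z$.

**(Q3) The Gaudin algebra** [VY1, VY2]. By definition $\mathscr Z=\Psi_u(\mathfrak z)$. The map $\Psi_u:V\to U(\mathfrak s)^{\otimes m}$ obeys (2) with the first term replaced by
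$$\Psi_u(A)\cdot\frac1{n!}\partial_u^n\sum_{i,r}\frac{(\sigma^ra)_{[i]}}{u-\omega^{-r}z_i},$$
where $[i]$ denotes the tensor factor.

Let $\mathbb V\cong U((t^{-1}\mathfrak s[t^{-1}])^\Gamma)$ be the module induced from the trivial $\mathfrak s[[t]]^\Gamma$-module. The expansion of $\Psi_u(A)$ at $u=0$ is the image of $Y(A,u)1_{\mathbb V}$ under the antihomomorphism $at^{-j}\mapsto-\sum_iz_i^{-j}a_{[i]}$.

**(Q4) The vacuum eigenvalue** ([VY1, §4], with no Bethe roots). For $A\in\mathfrak z$, the operator $\Psi_u(A)$ acts by a scalar on the tensor product of highest weight vectors of weights $\lambda_i$. This scalar is the Wakimoto image of $A$ evaluated on
$$\frac{\lambda_0}u+\sum_{i,r}\frac{\nu^r\lambda_i}{u-\omega^rz_i}.$$

### 3.2. Local opers

In our gauge the canonical form of an oper is
$$D+p_{-1}-\rho+\sum_{k,n}v_{k,n}t^na_k,\qquad \sum_nv_{k,n}t^n=t^{d_k}S_k(t). \tag{4}$$
Equivariance means that $v_{k,n}=0$ unless $\nu a_k=\omega^na_k$, and we only consider such pairs $(k,n)$. Let $R=\mathbb C[v_{k,n}:n\ge1]$. This is the ring of functions on formal cyclotomic opers with any one fixed residue.

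We let $v_{k,n}$ act on modules of critical level as the coefficient of $u^n$ in $u^{d_k}Y(S_k,u)$. The other coefficients vanish by equivariance.

**Lemma 2.** *Let $M$ be the module of critical level induced from a highest weight $\mathfrak l$-module of highest weight $\mu\in\mathfrak h^\nu$. On $M$, the $v_{k,n}$ with $n<0$ vanish, and the $v_{k,0}$ act by the scalars corresponding to the residue $W^\nu(\xi+T\mu)$. The ideal $\operatorname{Ann}_RM$ vanishes on every formal cyclotomic Miura oper with exponent $\xi+T\mu$.*

*Proof.* By (2), the central operator $v_{k,n}$ has $t$-degree $-n$. So it vanishes for $n<0$ and is a scalar for $n=0$.

Fix $r=\sum r_jt^j\in(t\mathfrak h[[t]])^\Gamma$, and extend the weights $r_j$ by zero on $\mathfrak s_+$. Consider functionals $\eta$ on $M$ with
$$\eta\circ at^{-j}=T^{-1}r_j(a)\,\eta\qquad\text{for } j>0,\ a\in(\mathfrak t+\mathfrak s_+)^{(-j)}.$$
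By PBW there is one with $\eta(1_M)=1$.

A vector $A\in V$ of $\mathfrak t^\sigma$-weight zero is a combination of the vacuum and of vectors $a_{-n-1}A'$ with $a\in\mathfrak t$ or $a\in\mathfrak s_+$. Apply (2) to $1_M$ and pair with $\eta$. For $a\in\mathfrak s_+$ the first term vanishes. For $a\in\mathfrak t$, the field $a(u)$ is replaced by the value on $a$ of
$$\lambda(u)=(T\mu+r(u))/u.$$
Induction on the conformal weight gives
$$\eta(Y(A,u)1_M)=Q_A(u^{-1},\lambda,\lambda',\dots)\,\eta(1_M),$$
where the polynomial $Q_A$ is independent of $M$ and $r$.

The same recursion computes the scalar in (Q4), with $\lambda=\sum\nu^r\lambda_i/(u-\omega^rz_i)$. As the points and weights vary, these functions have arbitrary finite jets at any given $u\ne0$. So for $A\in\mathfrak z$, the polynomial $Q_A$ is the Miura image of $A$ at $\lambda+\lambda_0/u$.

Thus $\eta(v_{k,n}1_M)=v_{k,n}(\tau_r)\eta(1_M)$, where $\tau_r$ is the class of $D+p_{-1}-\xi-T\mu-r$. This identifies the scalars $v_{k,0}$. For $P\in R$, the functional $\eta\circ P$ is of the same kind as $\eta$. Hence $\eta(P1_M)=P(\tau_r)\eta(1_M)$ for all $P\in R$, which proves the last claim. ∎

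Put $I=\operatorname{Ann}_R\mathbb V$. This ideal is prime, since $\operatorname{End}\mathbb V$ embeds in the opposite of an enveloping algebra.

### 3.3. Global opers

By (Q3), $\Psi_u(S_k)$ has poles of order at most $d_k$ at $0$ and at $\Gamma z_i$, and it is $O(u^{-d_k})$ at infinity. Together with Lemma 2 for $\mathbb V$, this gives a surjection $\mathbb C[\mathrm{Op}_{\mathbf z}]\to\mathscr Z$ that kills the image of $I$. Since $\mathscr Z$ is a domain, we obtain a closed irreducible subvariety
$$\operatorname{Spec}\mathscr Z\subset\{\tau\in\mathrm{Op}_{\mathbf z}: I\text{ vanishes at }\tau\}. \tag{5}$$

On $\mathrm{Op}_{\mathbf z}$ we have
$$\sum_nv_{k,n}t^n=\frac{q_k(t)}{\prod_i(1-t^T/z_i^T)^{d_k}},\qquad \deg q_k\le mTd_k,$$
with $q_k(0)$ fixed. So the $v_{k,n}$ with $1\le n\le mTd_k$ are free coordinates. There are $m\sum d_k=m\dim\mathfrak b$ of them. Each remaining $v_{k,n}$ is an affine function of coordinates with smaller $n$.

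## 4. Proof of Theorem B(1)

By (Q3), the symbols of the generators $v_{k,n}$ of $\mathscr Z$ are Taylor coefficients of $u^{d_k}P_k(L(u))$, where
$$L(u)=\sum_{i,r}\frac{\sigma^rx_i}{u-\omega^rz_i},\qquad (x_i)\in\mathfrak s^m .$$
They define a map $\chi:\mathfrak s^m\to\mathbb A^{m\dim\mathfrak b}$. Elements with algebraically independent symbols are algebraically independent, so
$$\dim\operatorname{Spec}\mathscr Z\ge m\dim\mathfrak s-\dim\chi^{-1}(0).$$
It suffices to prove $\dim\chi^{-1}(0)\le m\dim\mathfrak s_++c$. We adapt the proof that the global nilpotent cone is isotropic, due to Laumon, Faltings and Ginzburg (see [Gi]).

On $\chi^{-1}(0)$, $L(u)$ is nilpotent for all $u$. Hence the $x_i$ and $x_\infty=\sum_{i,r}\sigma^rx_i\in\mathfrak l$ are nilpotent. Let $Z\subset\chi^{-1}(0)$ be defined by $x_\infty\in\mathfrak s_+^\sigma$. The connected group of $\mathfrak l$ sweeps out $\chi^{-1}(0)$ from $Z$, and its Borel subgroup preserves $Z$. So $\dim\chi^{-1}(0)\le\dim Z+c$.

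There are finitely many nilpotent orbits, each of dimension at most $2\dim\mathfrak s_+$. It therefore suffices to show that each component $Z'$ of $Z\cap\prod_i\mathcal O_i$, for nilpotent orbits $\mathcal O_i$, is isotropic.

Let $X$ be the flag variety of $\mathfrak s$. We use the following observation:

$(*)$ If a map $(f,y)$ from a smooth variety to $T^*X\subset X\times\mathfrak s$ has $y\in\mathfrak s_+$ everywhere, then $\langle y,df\rangle=0$.

Indeed, $f$ generically stays in one Schubert cell, whose tangent spaces are spanned by $\mathfrak s_+$, and $(\mathfrak s_+,\mathfrak s_+)=0$.

Write $L(u)=\sum_jy_j/(u-w_j)$. By the Jacobson–Morozov theorem, a nilpotent element over a field extension of $\mathbb C$ lies in a Borel subalgebra defined over that field. So, after replacing $Z'$ by a smooth variety that is generically finite and dominant over it, we have:

- a morphism $f:Z'\times\mathbb P^1\to X$ with $L(u)\in T^*_{f(u)}X$;
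- maps $g_j$ from $Z'$ to the adjoint group with $y_j=g_jy_j^0$, for constant $y_j^0\in\mathfrak s_+$.

Let $d$ be the differential along $Z'$. The residue theorem for $\langle L(u),df(u)\rangle\,du$, together with $(*)$, gives
$$\sum_j\langle y_j,df(w_j)\rangle=\langle x_\infty,df(\infty)\rangle=0 .$$
Applying $(*)$ to $(g_j^{-1}f(w_j),y_j^0)$ shows that the $j$-th summand equals $(y_j^0,g_j^{-1}dg_j)$. Its differential is, up to a common sign, the pullback of the Kirillov–Kostant form. So the sum of these forms vanishes on $Z'$. That sum is $T$ times the symplectic form of $\prod_i\mathcal O_i$. ∎

## 5. The map $e$

From now on $\xi$ is strictly dominant. Write $\mathbb M_\mu$ for the Verma module of $\widehat{\mathfrak s}^\sigma$ of critical level and highest weight $\mu\in\mathfrak h^\nu$.

Apply the construction of (1) to the canonical form (4), with $h_0$ fixed. Then $e_0=0$ and $e\in\mathfrak n_{\mathfrak k}$. With $v_n=\sum_kv_{k,n}a_k$,
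$$e_n=\pi_n(h_0v_n)+(\text{a polynomial in }v_1,\dots,v_{n-1}). \tag{6}$$
So the components of $e$ belong to $R$.

A bar denotes restriction to $\mathfrak t^\sigma$ or to $\mathfrak h^\nu$. The restricted roots $\bar b$ of $\mathfrak s$ form a possibly non-reduced root system [St]. If $\gamma=b^\vee$ is the corresponding root of $\mathfrak g$, then
$$\bar b^\vee=\kappa\bar\gamma,\qquad \kappa=|b|^2/|\bar b|^2\in\{o,2o\}, \tag{7}$$
where $o$ is the size of the $\nu$-orbit of $b$.

**Lemma 3.** *Every simple root $\alpha$ of $\mathfrak g$ satisfies $\alpha(\xi)\le T$.*

*Proof.* The algebra $\widehat{\mathfrak s}^\sigma$ is a completed affine Kac–Moody algebra [K, Ch. 8]. Let $\beta_i$ be the restrictions of its simple roots to $\mathfrak t^\sigma$. Its simple coroots are $\beta_i^\vee+c_i\mathbf K$, where $\mathbf K$ is the central element and $c_i\ge0$.

Choose $\mu$ with $\mu(\beta_i^\vee)=c_ih^\vee$. The $i$-th lowering generator then gives a nonzero map $\mathbb M_{\mu-\beta_i}\to\mathbb M_\mu$. By Lemma 2, the weights $\xi+T\mu$ and $\xi+T\mu-T\beta_i$ are $W$-conjugate. Comparing their norms gives $(\xi+T\mu)(\beta_i^\vee)=T$. Hence $\xi(\beta_i^\vee)\le T$.

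The $\beta_i^\vee$ span $\mathfrak t^\sigma$ and satisfy a linear relation with positive coefficients. So one of them has a positive coefficient at $\bar\alpha$ in the basis of restricted simple roots of $\mathfrak g$. By (7) it equals $\kappa\bar\gamma$, where $\kappa\ge1$ and $\gamma$ is a positive root. Therefore $\alpha(\xi)\le\gamma(\xi)\le T$. ∎

**Lemma 4.** *The linear term in (6) maps onto $\mathfrak k\cap\mathfrak g_n$, even if only the variables $v_{k,n}$ with $n\le Td_k$ are used. Consequently, the components of $e$ form part of a polynomial coordinate system on $\mathrm{Op}_{\mathbf z}$.*

*Proof.* By $\nu$-equivariance, it suffices to show that a nonzero $y'\in\mathfrak g_{-n}$ pairs nontrivially with some $h_0a_k$ for which $n\le Td_k$.

Grade $\mathfrak g$ by $\operatorname{ad}\rho$. By Lemma 3, $y'$ lies in degrees at most $-n/T$. Since $h_0^{-1}\in NN_-$, the lowest nonzero component $y_{-j}$ of $y=h_0^{-1}y'$ has $j\ge n/T$.

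The vector $y$ is an eigenvector of $\operatorname{ad}A(0)$, where $A(0)\in p_{-1}+\mathfrak b$ is the constant term of (4). Hence $[p_{-1},y_{-j}]=0$. The spaces $\ker\operatorname{ad}p_{-1}$ and $\mathfrak a$ are dually paired. So $(y,a_k)\neq0$ for some $k$ with $d_k=j+1$, as required.

By §3.3 and (6), on $\mathrm{Op}_{\mathbf z}$ each $e_n$ is a surjective linear function of the free coordinates of index $n$, plus a polynomial in those of smaller index. A triangular change of variables proves the last claim. ∎

## 6. The equations of the spectrum

We first find one equation in $I$ for each simple root of $\mathfrak l$. The Poisson structure then produces the others.

### 6.1. Singular vectors

The next lemma is the twisted form of an argument from [F3, FG].

**Lemma 5.** *Every singular vector of $\mathfrak t^\sigma$-weight $\mu$ in $\mathbb M_\mu$ lies in $R\cdot1_{\mathbb M_\mu}$.*

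*Proof.* Put $\mathfrak i_+=\mathfrak s_+^\sigma+(t\mathfrak s[[t]])^\Gamma$ and $\mathfrak i=\mathfrak t^\sigma+\mathfrak i_+$. For the PBW filtration, $\operatorname{gr}\mathbb M_\mu=\mathbb C[\mathfrak i_+]$. The symbol of a singular vector of weight $\mu$ is $\mathfrak i$-invariant.

By (2), the symbol of $v_{k,n}1_{\mathbb M_\mu}$ is a nonzero multiple of the coefficient of $t^n$ in $P_k(\phi(t))$, for $\phi\in\mathfrak i_+$. By induction on the filtration, it suffices to show that these coefficients generate $\mathbb C[\mathfrak i_+]^{\mathfrak i}$.

By [K, §§8.5–8.6], an automorphism of $\mathfrak s((t))$ over $\mathbb C((t))$ carries $\mathfrak i$ to the corresponding subalgebra for $\sigma=\nu$. So we may assume $\sigma=\nu$. Let $p+\mathfrak c$ be the $\nu$-stable Kostant section through a principal nilpotent $p\in\mathfrak s_+^\nu$. Then
$$[\mathfrak i,p]+(t\mathfrak c[[t]])^\Gamma=\mathfrak i_+ .$$
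Hence an invariant polynomial is determined by its restriction to $p+(t\mathfrak c[[t]])^\Gamma$. By Kostant's theorem, the coefficients of the $P_k(\phi(t))$ are coordinates on this space. ∎

### 6.2. Simple roots

**Lemma 6.** *Let $\beta$ be a simple root of $\mathfrak l$. A root of $\mathfrak k$ that is a positive multiple of $\beta^\vee$ is simple.*

*Proof.* For $0\le j<T$ we have $\sum_{r=1}^{T-1}\omega^{-rj}/(1-\omega^r)=(T-1)/2-j$. Also $\mathfrak s_-^{(j)}$ is dual to $\mathfrak s_+^{(T-j)}$. Hence, on $\mathfrak t^\sigma$,
$$\xi=T\rho_{\mathfrak l}+\tfrac12\sum_{j=1}^{T-1}\left(\tfrac T2-j\right)\operatorname{tr}_{\mathfrak s^{(j)}}\operatorname{ad}. \tag{8}$$
The traces are characters of $\mathfrak l$, so $\xi(\beta^\vee)=T$.

Let $\Sigma$ be the root system of restricted coroots $\bar b^\vee$ with $\xi(\bar b^\vee)\in T\mathbb Z$. Since $T$ is the least possible positive value, $\beta^\vee$ is simple in $\Sigma$. So it spans an extremal ray of the positive cone of $\Sigma$. It remains to show that every root of $\mathfrak k$ is a positive multiple of an element of $\Sigma$.

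A root of $\mathfrak k$ has the form $\bar\gamma$, where $\gamma$ is a root of $\mathfrak g$ with orbit size $o$ and $\vartheta^o=1$ on its root space. There are two cases.

- If $\nu^o=1$ on that root space, then $o\gamma(\xi)\in T\mathbb Z$, and (7) applies.
- Otherwise $\mathfrak g$ has type $A_{2n}$, $\gamma=\gamma'+\nu\gamma'$ for a root $\gamma'$, and $\nu=-1$ on the root space. Then $2\gamma(\xi)\in T\mathbb Z$, and $2\bar\gamma=4\bar\gamma'$ is a restricted coroot. ∎

**Proposition 7.** *For each simple root $\beta$ of $\mathfrak l$, the coroot $\beta^\vee$ is a positive multiple of a simple root $\gamma$ of $\mathfrak k$. The component $e_\gamma$ of $e$ lies in $I$.*

*Proof.* For $\mu$ with $\mu(\beta^\vee)=0$, put $M_\mu=\mathbb M_\mu/\mathbb M_{\mu-\beta}$ and $I_\mu=\operatorname{Ann}_RM_\mu$. The module $M_\mu$ is induced from a character of a parabolic subalgebra. It is therefore free of rank one over an enveloping algebra, and $I_\mu$ is prime.

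*Step 1: $I_\mu\ne0$.* Let $\Lambda$ be the affine highest weight of $\mathbb M_{\mu-\beta}$, and let $\delta$ be the weight of $t$. We have $(\Lambda+\hat\rho)(\beta^\vee)=-1$. The level is critical, so the positive real root $\beta'=T\delta-\beta$ satisfies $(\Lambda+\hat\rho)(\beta'^\vee)=1$.

By the Kac–Kazhdan theorem [KK], $\mathbb M_{\mu-\beta}$ contains a nonzero singular vector of weight $\Lambda-\beta'$. Its $\mathfrak t^\sigma$-weight is $\mu$. By Lemma 5 it equals $P1_{\mathbb M_\mu}$ for some nonzero $P\in R$, and $P\in I_\mu$.

*Step 2: a normal form in families.* Let $\mu$ be small. Then $n-\operatorname{ad}(\xi+T\mu)$ is invertible on $\ker\pi_n$ for all $n\ge1$. So the construction of (1), with the same projections $\pi_n$, brings an oper of residue $W^\nu(\xi+T\mu)$ to the form
$$t^\xi(D-T\mu+e^\mu)t^{-\xi},\qquad e^\mu\in\mathfrak n_{\mathfrak k}.$$
The components of $e^\mu$ are elements of $R$ of bounded degree. They depend continuously on $\mu$, and $e^0=e$.

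*Step 3: generic $\mu$.* Suppose also that the only roots of $\mathfrak k$ vanishing on $\mu$ are proportional to $\beta^\vee$. Consider an oper for which $e^\mu$ has no component along such a root. Then $-T\mu+e^\mu$ is conjugate to $-T\mu$ by some $g\in\exp\mathfrak n_{\mathfrak k}$. The element $t^\xi gt^{-\xi}\in G[[t]]$ brings the connection to $D-\xi-T\mu$, which preserves $\mathfrak b_-$.

By Lemma 1, the oper has a Miura representative of exponent $\xi+T\mu$. By Lemma 2, $I_\mu$ vanishes on it.

Since $I_\mu\ne0$, this cannot apply to every oper. So $\mathfrak k$ has a root $\gamma$ that is a positive multiple of $\beta^\vee$, and it is simple by Lemma 6. By (6) and Lemma 4, $e^\mu_\gamma$ is part of a coordinate system for small $\mu$. We have shown that $0\ne I_\mu\subset(e_\gamma^\mu)$. The right side is a prime of height one, so $I_\mu=(e^\mu_\gamma)$.

*Step 4: the limit.* Identify the modules $M_\mu$ with each other by PBW. The vector $e^\mu_\gamma1_{M_\mu}$ depends continuously on $\mu$, so it vanishes at $\mu=0$ as well. Since $\mathbb V$ is a quotient of $M_0$, we get $e_\gamma\in I$. ∎

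Let $J$ be the resulting set of simple roots of $\mathfrak k$. Let $\mathfrak p\supset\mathfrak u$ be the corresponding parabolic subalgebra and its nilradical. The reflections in $J$ generate the Weyl group of $\mathfrak l$. Counting reflections gives
$$\dim\mathfrak n_{\mathfrak k}/\mathfrak u=c. \tag{9}$$

### 6.3. The remaining equations

**Proposition 8.** *If $I$ vanishes at a formal cyclotomic oper $\nabla$ of residue $W^\nu\xi$, then $e(\nabla)\in\mathfrak u$.*

*Proof.* Take $\nabla$ in the form (4). Let $\langle y,y'\rangle$ be the constant term of $(y(t),y'(t))$.

*Step 1: the annihilator is closed under the Poisson bracket.* We deform the level, as in [BD]. Let $F,P$ be polynomials in the $v_{k,n}$, $n\in\mathbb Z$, that annihilate $\mathbb V$. Identify $V$ and $\mathbb V$ at level $-h^\vee+\epsilon$ with their critical versions by PBW. Any ordering of factors lifts $F$ and $P$ to operators divisible by $\epsilon$. Their commutator is therefore divisible by $\epsilon^2$.

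By (3) and (Q1), the coefficient of $\epsilon$ in this commutator is a nonzero multiple of the Drinfeld–Sokolov bracket $\{F,P\}$, evaluated on the fields $Y(S_k,u)$. Hence this bracket annihilates $\mathbb V$, and so $\{F,P\}(\nabla)=0$.

*Step 2: a criterion for tangent vectors.* The map $\operatorname{ad}p_{-1}:\mathfrak a^\perp\to\mathfrak g/\mathfrak a$ is bijective and lowers the $\rho$-degree by one. The other terms of $\operatorname{ad}\nabla$ do not lower it. By finite induction on this degree, $\operatorname{ad}\nabla$ induces $\Gamma$-equivariant bijections
$$\mathfrak a^\perp((t))\to(\mathfrak g/\mathfrak a)((t)),\qquad t\mathfrak a^\perp[[t]]\to t(\mathfrak g/\mathfrak a)[[t]]. \tag{10}$$
So there is a unique $y_P\in\mathfrak g((t))^\Gamma$ with $dP=\langle y_P,\cdot\rangle$ on $\mathfrak a((t))$ and $X_P:=[\nabla,y_P]\in\mathfrak a((t))$. By the definition of Drinfeld–Sokolov reduction [DS], $\{F,P\}(\nabla)$ is a nonzero constant times $dF(X_P)$.

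Let $P\in I$ and $\gamma\in J$. Apply Step 1 to $F=v_{k,n}$ for $n<0$, to $v_{k,0}$ minus its scalar value, and to $F=e_\gamma$. This gives $X_P\in(t\mathfrak a[[t]])^\Gamma$ and $de_\gamma(X_P)=0$.

Now suppose $y\in\mathfrak g((t))^\Gamma$ satisfies
$$[\nabla,y]\in t\mathfrak a[[t]],\qquad \langle y,\cdot\rangle=de_\gamma\ \text{ on }(t\mathfrak a[[t]])^\Gamma. \tag{11}$$
Then for all $P\in I$,
$$dP([\nabla,y])=\langle y_P,[\nabla,y]\rangle=-\langle X_P,y\rangle=0. \tag{12}$$

*Step 3: construction of $y$.* Define $\Pi:\mathfrak g((t))^\Gamma\to\mathfrak k$ by $\Pi(\sum y_nt^n)=\sum\pi_ny_n$, and let $\nabla_0=h\nabla h^{-1}$. For $x\in\mathfrak k$,
$$\Pi[\nabla_0,y]=[e,\Pi y],\qquad \Pi\big((t\mathfrak g[[t]])^\Gamma\big)\subset\mathfrak n_{\mathfrak k},\qquad\langle t^\xi x,y\rangle=(x,\Pi y).$$
Vary (1) in a direction $X\in(t\mathfrak a[[t]])^\Gamma$. This gives $t^\xi\,de(X)=hX-[\nabla_0,\dot hh^{-1}]$. Here $\dot hh^{-1}\in t\mathfrak g[[t]]$, because $h_0$ is fixed. Therefore
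$$de(X)\in\Pi(hX)+[e,\mathfrak n_{\mathfrak k}]. \tag{13}$$

Let $f_\gamma\in\mathfrak k$ be the root vector of weight $-\gamma$ with $e_\gamma=(f_\gamma,e)$, and put $y_0=h^{-1}t^\xi f_\gamma$. Since $\gamma$ is simple, $f_\gamma$ is orthogonal to $[\mathfrak n_{\mathfrak k},\mathfrak n_{\mathfrak k}]$. So (13) gives $de_\gamma(X)=\langle y_0,X\rangle$.

Since $e_\gamma=0$ at $\nabla$, we have $[e,f_\gamma]\in\mathfrak n_{\mathfrak k}$. Hence $[\nabla,y_0]=h^{-1}t^\xi[e,f_\gamma]$ lies in $t\mathfrak g[[t]]$. By (10), some equivariant $y\in y_0+t\mathfrak a^\perp[[t]]$ satisfies (11). For this $y$, (13) gives
$$de([\nabla,y])\in[e,f_\gamma]+[e,\mathfrak n_{\mathfrak k}]. \tag{14}$$

*Step 4: conclusion.* Put $\mathfrak b_{\mathfrak k}=\mathfrak h^\nu+\mathfrak n_{\mathfrak k}$. Let $S\subset\mathfrak n_{\mathfrak k}$ be the smallest $\mathfrak b_{\mathfrak k}$-stable subspace containing all values of $e$ on the zero set of $I$.

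If a linear form $\varphi$ vanishes on $S$, then $\varphi\circ e\in I$. This uses that $I$ is prime and that the Nullstellensatz holds in countably many variables over $\mathbb C$. So (12) and (14) give $[f_\gamma,e]\in S$ for every such value $e$.

The subspace $\{x\in S:[f_\gamma,x]\in S\}$ is $\mathfrak b_{\mathfrak k}$-stable, because $[f_\gamma,\mathfrak b_{\mathfrak k}]\subset\mathfrak b_{\mathfrak k}+\mathbb Cf_\gamma$. It therefore equals $S$. As this holds for all $\gamma\in J$, the space $S$ is an ideal of $\mathfrak p$. Its image in the reductive algebra $\mathfrak p/\mathfrak u$ is an ideal contained in $\mathfrak n_{\mathfrak k}/\mathfrak u$, hence zero. So $S\subset\mathfrak u$. ∎

## 7. Proof of Theorem B(2) and B(3)

**Part 2.** By (5) and Proposition 8, $\operatorname{Spec}\mathscr Z$ is a closed subvariety of $e^{-1}(\mathfrak u)\subset\mathrm{Op}_{\mathbf z}$. By Lemma 4 and (9), $e^{-1}(\mathfrak u)$ is an affine space of dimension $m\dim\mathfrak b-c$. By part 1, $\operatorname{Spec}\mathscr Z$ has at least this dimension. So the two are equal.

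**Part 3.** By (1), the monodromy around $t=0$ is $\exp(2\pi i\xi)\exp(-2\pi ie)$. In the adjoint group $\exp(2\pi i\xi)=\exp(2\pi i\lambda_0)$. So the space in the conjecture is $e^{-1}(0)$. By Lemma 4 it is an affine space of dimension $m\dim\mathfrak b-\dim\mathfrak n_{\mathfrak k}$.

If $\mathfrak u=0$, it equals $\operatorname{Spec}\mathscr Z$. Otherwise its dimension is strictly smaller, so the two are not even abstractly isomorphic. The algebras $\mathfrak k$ and $\mathfrak l$ have the same rank, so by (9) we have $\mathfrak u=0$ exactly when $\dim\mathfrak k=\dim\mathfrak l$.

If $\sigma=\nu$, then $\mathfrak l$ is semisimple, and (8) gives $\xi=T\rho_{\mathfrak l}$, which is strictly dominant. The set $J$ has $\dim\mathfrak h^\nu$ elements, so it contains all simple roots of $\mathfrak k$. Hence $\mathfrak u=0$ and the conjecture holds.

Finally take $\mathfrak s=\mathfrak{sl}_3$, $T=6$ and $\sigma(E_i)=\omega E_i$. Then $\mathfrak l=\mathfrak t$ and $c=0$. Formula (8) gives $\xi=3\rho$, so $\lambda_0=2\rho$ is dominant and integral. The automorphism $\vartheta$ acts by $-1$ on the simple root spaces and by $+1$ on the highest root space. Thus $\mathfrak k\cong\mathfrak{gl}_2$. The spectrum of $\mathscr Z$ is $\mathbb A^{5m}$, whereas the conjectured spectrum is $\mathbb A^{5m-1}$. ∎
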